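# Convergence of unified transform collocation methods in convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze collocation methods that use the global relation of Fokas to compute the Neumann trace of a solution of the Laplace, Helmholtz or modified Helmholtz equation in a convex polygon. For polynomials of degree $p$ and oversampled collocation rays of length $R\gtrsim p$, we bound the condition number of the least squares method above and below by exponentials of $p^2/R$. This gives quasi-optimal convergence when $R\gtrsim p^2$, and exponential convergence with $O(p)$ points when the trace is analytic on each side. For the Laplace and modified Helmholtz equations we also prove that the square method with a sine basis converges on almost every convex polygon, but fails on some convex pentagon.

## 1. Introduction

This paper concerns the computation of the Dirichlet-to-Neumann map for
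$$
-\Delta u+\mu u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma=\partial\Omega, \tag{1.1}
$$
where $\Omega\subset\mathbb C$ is a bounded convex polygon and $\mu\in\mathbb R$. The functions
$$
e_\lambda(z)=\exp\Big(i\lambda z-\frac{i\mu\bar z}{4\lambda}\Big),\qquad \lambda\in\mathbb C\setminus\{0\},
$$
solve the differential equation. By Green's formula, the Neumann trace $\varphi=\partial_\nu u$ therefore satisfies the *global relation*
$$
\int_\Gamma\varphi\,e_\lambda\,ds=\int_\Gamma g\,\partial_\nu e_\lambda\,ds. \tag{1.2}
$$
The numerical unified transform, or Fokas method, seeks $\varphi$ in a finite dimensional space and imposes (1.2) at finitely many values of $\lambda$. It needs no mesh and no singular integrals, and its matrix entries are explicit. The method has been in use since 2004, but to our knowledge its convergence on a general convex polygon has remained an open problem. One has to recover $\varphi$ from finitely many samples of an analytic function, with control of the stability constant as the dimension grows.

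We solve this problem for equispaced points on the rays associated with the sides of $\Omega$. Let $V_p$ be the space of functions that are polynomials of degree at most $p$ on each side. Let $\varphi_p\in V_p$ be the least squares solution obtained from the points up to radius $R$. Our main result, Corollary 6.4, states that if the points are denser than the Nyquist density, then
$$
\|\varphi-\varphi_p\|_{L^2(\Gamma)}\le Ce^{Cp^2/R}\inf_{\chi\in V_p}\|\varphi-\chi\|_{L^2(\Gamma)},\qquad R\ge Cp. \tag{1.3}
$$
It rests on a stability estimate for the infinite set of samples (Section 3) and on a propagation of smallness argument in the $\lambda$-plane (Section 6). Section 5 shows that the Nyquist threshold and the order $p^2/R$ in the stability constant cannot be improved.

The earliest schemes used square systems. Experiments in [20] suggested that they inherit the order of convergence of the basis. We show that for the sine basis this is true for almost every convex polygon (Theorems 8.2 and 8.3) and false for some pentagon (Theorem 9.3). For polynomial bases it is false for almost every convex polygon (Proposition 8.4). We do not treat scattered collocation points, non-convex polygons or other boundary conditions.

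### 1.1. Relation to previous work

The global relation in polygons is due to Fokas [10]. Square collocation schemes were developed in [12, 19, 20]. Overdetermined schemes with Legendre polynomials followed in [11, 9], and were combined with points on rays in [14, 6, 7]. A survey is given in [21].

The existing convergence results that we know of concern other discretizations. Ashton [3] studied the Laplace equation with a continuum of values of $\lambda$ and obtained a coercive formulation involving integrals over unbounded contours. The resulting Galerkin methods are analyzed by Ashton and Crooks [4]. Chandler-Wilde and Langdon [5] proposed a variant that computes the best approximation from traces of generalized plane waves.

For $\mu=0$, the auxiliary Theorem 3.4 is a close relative of the theorem of Levin and Lyubarskii [16] on exponential bases in the Smirnov space of a convex polygon. The comparison of zero density with perimeter in Lemma 3.3 is classical in that theory.

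For the recovery of a polynomial on an interval from its Fourier coefficients, Hrycak and Gröchenig [15] proved that $O(p^2)$ coefficients suffice. Adcock, Hansen and Shadrin [2] proved an exponential lower bound on the condition number, of which Proposition 5.2 is a counterpart. A two-sided law of the same form for equispaced point values is due to Coppersmith and Rivlin [8]. Lemma 4.1 is the usual error bound of generalized sampling [1], and Lemma 6.1 uses a contour integral with a Gaussian multiplier, as in [18].

## 2. Problem setting

Let $z_1,\dots,z_n$ be the vertices of $\Omega$ in counterclockwise order, with interior angles $\alpha_j\in(0,\pi)$. The side $\Gamma_j$ from $z_j$ to $z_{j+1}$ has length $\ell_j$ and unit tangent $\tau_j$. We use the local coordinates
$$
w_j=s_j+id_j=\bar\tau_j(z-z_j).
$$
By convexity,
$$
d_j\ge0,\qquad -Cd_j\le s_j\le\ell_j+Cd_j\qquad\text{on }\overline\Omega. \tag{2.1}
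$$

Boundary data and trial functions are real valued, so the complex conjugate of (1.2) gives nothing new. We write $(\chi,v)=\int_\Gamma\chi v\,ds$, and $\|\cdot\|$ is the norm of $L^2(\Gamma)$ or of $\ell^2$.

We assume that $g\in H^1(\Gamma)$ and that $-\mu$ is not a Dirichlet eigenvalue of $-\Delta$. By a theorem of Nečas [17, Theorem 4.24], a solution $u\in H^1(\Omega)$ has its Dirichlet trace in $H^1(\Gamma)$ if and only if its Neumann trace is in $L^2(\Gamma)$. Thus $\varphi\in L^2(\Gamma)$.

The ray associated with $\Gamma_j$ is parametrized by $\lambda=\bar\tau_j\rho(t)$, where either
$$
\rho(t)=t\qquad\text{or}\qquad\rho(t)=\tfrac12\big(t+\sqrt{t^2+\mu}\big).
$$
If $t^2+\mu<0$, either root may be taken. The test functions are
$$
v_{j,t}(z)=e_{\bar\tau_j\rho(t)}(z-z_j).
$$
For the second choice of $\rho$ they equal $\exp(its_j-d_j\sqrt{t^2+\mu})$. In both cases $\rho$ extends holomorphically to large complex $t$, with $\rho(t)=t+O(1/|t|)$. Hence
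$$
v_{j,t}=e^{itw_j}\big(1+O(1/|t|)\big)\qquad\text{uniformly on }\overline\Omega. \tag{2.2}
$$

Fix spacings $\delta_j>0$ and define
$$
A\chi=\big((\chi,v_{j,\delta_jm})\big)_{1\le j\le n,\ m\ge1}.
$$
Except in Section 5, we assume the oversampling condition
$$
L_j:=2\pi/\delta_j>\ell_j,\qquad j=1,\dots,n. \tag{2.3}
$$
The positive constants $c,C$, and those implicit in $\lesssim$, depend only on $\Omega$, $\mu$ and the $\delta_j$ unless stated otherwise.

## 3. Lipschitz stability

Let $P(s,d)=d/(\pi(s^2+d^2))$ be the Poisson kernel. The first lemma controls the interaction of two sides at a vertex.

**Lemma 3.1.** *Let $\alpha\in(0,\pi)$ and $\kappa\in\{0,1\}$. The integral operator with kernel*
$$
k(r,r')=P(r\cos\alpha-r',r\sin\alpha)-\kappa P(r\cos\alpha+r',r\sin\alpha)
$$
*has norm at most $|\cos\frac\alpha2-\kappa\sin\frac\alpha2|<1$ on $L^2(0,\infty)$. If $\kappa=1$, it has norm at most $|1-2\alpha/\pi|<1$ on $L^\infty(0,\infty)$.*

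*Proof.* The kernel has one sign and is homogeneous of degree $-1$. Its norm on $L^2$ is therefore at most $|\int_0^\infty k(1,r)r^{-1/2}dr|$, see [13, Theorem 319]. Its norm on $L^\infty$ is at most $|\int_0^\infty k(1,r)\,dr|$. Poisson's formula for $\operatorname{Re}z^{-1/2}$ and for $1-\pi^{-1}\arg z$, evaluated at $e^{i\alpha}$ and $e^{i(\pi-\alpha)}$, gives the stated values. ∎

**Lemma 3.2.** *The operator $A:L^2(\Gamma)\to\ell^2$ is bounded for all spacings. Under (2.3) there is a compact operator $\mathcal C$ from $L^2(\Gamma)$ to a Hilbert space such that*
$$
\|\chi\|\lesssim\|A\chi\|+\|\mathcal C\chi\|.
$$

*Proof.* Define $A^0$ like $A$, with the test functions $e^{i\delta_jmw_j}$. By (2.2), $A-A^0$ is Hilbert–Schmidt, so it suffices to treat $A^0$.

For $(c_m)\in\ell^2$, the sum $\sum_mc_me^{i\delta_jmw_j}$ is bounded in $L^2(\Gamma_j)$ by Parseval's identity. On any other side, $d_j$ is either bounded below or proportional to the distance from a vertex. The squared $L^2$ norm of the sum there is at most $C\sum_{m,k}|c_m||c_k|/(m+k)$. Hilbert's inequality and duality show that $A^0$ is bounded.

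Extend $\chi|_{\Gamma_j}$ by zero to $(0,L_j)$ and then periodically, and let $c_{j,m}$ be its Fourier coefficients. Adding the Poisson integrals of these $n$ periodic functions gives
$$
T\chi=\sum_j\Big(c_{j,0}+2\operatorname{Re}\sum_{m\ge1}c_{j,m}e^{i\delta_jmw_j}\Big)\Big|_\Gamma .
$$
By the Cauchy–Schwarz inequality,
$$
|(\chi,T\chi)|\lesssim\|\chi\|\big(|(\chi,1)|+\|A^0\chi\|\big). \tag{3.1}
$$

The diagonal blocks of $T$ are identities. The block from $\Gamma_j$ to another side has the kernel
$$
\sum_{k\in\mathbb Z}P(s_j-s'-kL_j,d_j),\qquad 0<s'<\ell_j .
$$
By (2.1) and (2.3), the terms with $k\ne0$ are $O(k^{-2})$. Cut each side at its midpoint. The term $k=0$ is bounded except on pairs of half sides that meet at a vertex, where it is the kernel of Lemma 3.1 with $\kappa=0$. Thus $T=I+T_0+T_1$, where $T_0$ is a direct sum over the vertices, $\|T_0\|<1$, and $T_1$ is Hilbert–Schmidt. Consequently
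$$
(1-\|T_0\|)\|\chi\|^2\le(\chi,T\chi)+\|\chi\|\,\|T_1\chi\|,
$$
and the claim follows from (3.1). ∎

**Lemma 3.3.** *The operator $A$ is injective.*

*Proof.* Let $A\chi=0$. The function $F(\lambda)=(\chi,e_\lambda)$ is holomorphic for $\lambda\ne0$. Suppose that $F\not\equiv0$, and let $M(r)$ be the mean of $\log|F|$ over $|\lambda|=r$. For $r\ge1$,
$$
\log|F(re^{i\theta})|\le r\max_{z\in\overline\Omega}\operatorname{Re}(ie^{i\theta}z)+O(1).
$$
The integral over $\theta$ of the support function of a convex set equals its perimeter. Hence
$$
M(r)\le\frac r{2\pi}\sum_j\ell_j+O(1).
$$
On the other hand, $F$ has at least $r\sum_j\delta_j^{-1}-O(1)$ zeros in $1<|\lambda|<r$. Jensen's formula in an annulus gives
$$
M(r)\ge\frac r{2\pi}\sum_jL_j-O(\log r).
$$
This contradicts (2.3), so $F\equiv0$.

For $\mu=0$, the Taylor coefficients of $F$ show that $\chi$ annihilates all $z^k$, $k\ge0$, and hence also their conjugates. For $\mu\ne0$, the Laurent coefficients show that $\chi$ annihilates $I_k(\sqrt\mu|z|)e^{ik\arg z}$ for all $k\in\mathbb Z$, where $I_k$ is the modified Bessel function.

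By the expansion of the logarithm, or by Graf's addition theorem, the single layer potential of $\chi$ vanishes outside a large disc. By unique continuation it vanishes outside $\overline\Omega$. Its restriction to $\Omega$ is then a solution in $H^1_0(\Omega)$, and so is zero. The jump relation for the normal derivative gives $\chi=0$. ∎

**Theorem 3.4.** *For all $\chi\in L^2(\Gamma)$, we have $\|\chi\|\lesssim\|A\chi\|\lesssim\|\chi\|$.*

*Proof.* If the first inequality fails, there is a weakly convergent sequence with $\|\chi_k\|=1$ and $A\chi_k\to0$. Its limit is zero by Lemma 3.3. Then $\mathcal C\chi_k\to0$, contrary to Lemma 3.2. ∎

## 4. Collocation method

Let $A_R$ consist of the rows of $A$ with $\delta_jm\le R$. There are $O(R)$ of them. By (1.2), the vector
$$
b_R=\big((g,\partial_\nu v_{j,\delta_jm})\big)_{\delta_jm\le R}
$$
equals $A_R\varphi$. Given a finite dimensional space $V\subset L^2(\Gamma)$, the method is
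$$
\varphi_V=\operatorname*{arg\,min}_{\chi\in V}\|A_R\chi-b_R\|. \tag{4.1}
$$
The smallest singular value of its matrix in an orthonormal basis of $V$ is
$$
\sigma(V,R)=\min\{\|A_R\chi\|:\chi\in V,\ \|\chi\|=1\}.
$$

**Lemma 4.1.** *If $\sigma(V,R)>0$, then (4.1) has a unique solution, and*
$$
\|\varphi-\varphi_V\|\lesssim\sigma(V,R)^{-1}\inf_{\chi\in V}\|\varphi-\chi\|.
$$

*Proof.* For $\chi\in V$, the vector $A_R(\varphi_V-\chi)$ is the real orthogonal projection of $A_R(\varphi-\chi)$ onto $A_RV$. Hence $\sigma(V,R)\|\varphi_V-\chi\|\le\|A\|\,\|\varphi-\chi\|$. Now use the triangle inequality and $\sigma(V,R)\le\|A\|$. ∎

By Theorem 3.4, every $V$ satisfies $\sigma(V,R)\ge c$ for all sufficiently large $R$, with $c$ independent of $V$. This includes spaces enriched by corner singularities. The next two sections determine how large $R$ must be for $V=V_p$.

We will need a bound for derivatives at the vertices. The $k$th derivative at $1$ of the Legendre polynomial of degree $m\ge k$ is
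$$
\frac{(m+k)!}{2^kk!\,(m-k)!}\le\frac{(m(m+1))^k}{2^kk!}.
$$
Expanding in Legendre polynomials, we find that at either endpoint of any side
$$
|\chi^{(k)}|\lesssim p\,\frac{(Cp^2)^k}{k!}\,\|\chi\|,\qquad\chi\in V_p,\quad p\ge1,\quad k\ge0. \tag{4.2}
$$

## 5. Necessity of oversampling

In this section the spacings are arbitrary. We first show that the threshold in (2.3) is sharp.

**Proposition 5.1.** *If $L_j<\ell_j$ for some $j$, then $\sup_R\sigma(V_p,R)\to0$ as $p\to\infty$.*

*Proof.* Take a nonzero $\psi\in C_c^\infty(0,\ell_j-L_j)$. Set
$$
\chi_N=\cos(N\delta_js_j)\big(\psi(s_j)-\psi(s_j-L_j)\big)
$$
on $\Gamma_j$, and $\chi_N=0$ elsewhere. Then $\chi_N\rightharpoonup0$ as $N\to\infty$, while $\|\chi_N\|$ has a positive limit.

The rows of $A^0$ on the $j$th ray annihilate $\chi_N$ by periodicity. On the common compact support of the $\chi_N$, the other test functions decay exponentially in $m$. Since $A-A^0$ is compact, $A\chi_N\to0$. The claim follows because $\bigcup_pV_p$ is dense in $L^2(\Gamma)$. ∎

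Let $V_p^0\subset V_p$ consist of the functions that vanish at both ends of each side.

**Proposition 5.2.** *For $R\ge p\ge2$, we have $\sigma(V_p,R)\le\sigma(V_p^0,R)\lesssim e^{-cp^2/R}$.*

*Proof.* Put $X=p^2/R\le p$. We may assume that $X$ is large. Let $q$ be an integer with $2\le q\le p/4$, and let $r$ be the largest even integer with $r\le p/(2q)$. Then $r\ge p/(4q)$.

Parametrize $\Gamma_1$ by $s=\sin^2\theta\in[0,1]$, and set
$$
h(s)=\Big(\frac{\sin r\theta}{r\sin\theta}\Big)^2,\qquad\psi=(sh^2)^q,\qquad\chi=\psi^{(q-1)}.
$$
Here $h$ is a polynomial of degree $r-1$ with $h(0)=1$, $h(1)=0$ and $0\le h\le\min(1,1/(r^2s))$. Extended by zero, $\chi$ belongs to $V_p^0$. Since $\chi'(0)=q!$, (4.2) gives $\|\chi\|\gtrsim q!/p^3$. Moreover,
$$
\int_0^1\psi\,ds\le\int_0^\infty\min\big(s,r^{-4}s^{-1}\big)^q\,ds\le2r^{-2q-2}.
$$

On $\Gamma_1$, each test function in $A_R$ is uniformly bounded and is a multiple of $e^{\omega s}$ with $|\omega|\lesssim R$. Integrating by parts $q-1$ times produces no boundary terms, and so
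$$
\frac{\|A_R\chi\|}{\|\chi\|}\lesssim\frac{\sqrt R\,(CR)^{q-1}p^3}{r^{2q+2}\,q!}\lesssim q^2\sqrt X\Big(\frac{C'q}X\Big)^q.
$$
Choose $q=\lfloor c'X\rfloor$ with $c'=\min(1/4,1/(eC'))$. The right-hand side is then $O(X^{5/2}e^{-c'X})$. ∎

## 6. Error analysis

We now prove the matching lower bound for $\sigma(V_p,R)$. Smallness of the samples is propagated first to a segment of each ray, then to a disc beside the ray, and finally to a neighbourhood of infinity. Only the last step uses that $\chi$ is a polynomial. Write $f_j(t)=(\chi,v_{j,t})$.

**Lemma 6.1.** *There are $c_0,\theta>0$ and a closed disc $D\subset\{|\zeta-\frac12|<\frac18,\ \operatorname{Im}\zeta>0\}$ with the following property. Let $R$ be large, $\|\chi\|=1$ and $\varepsilon=\|A_R\chi\|+e^{-c_0R}$. Then for $\zeta\in D$, $z\in\overline\Omega$ and every $j$,*
$$
\sqrt R\,|f_j(R\zeta)|\lesssim\varepsilon^\theta,\qquad|v_{j,R\zeta}(z)|\lesssim e^{-cR|z-z_j|}.
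$$

*Proof.* We omit the index $j$ and put $b=(L-\ell)/4$. By (2.1) and (2.2), we can fix $0<\eta<\min(1/8,b/2)$, the same for all sides, such that for large $t$ with $|\operatorname{Im}t|\le4\eta\operatorname{Re}t$,
$$
|v_t|\lesssim
\begin{cases}
e^{-|w|\operatorname{Im}t},&\operatorname{Im}t\ge0,\\
e^{\ell|\operatorname{Im}t|},&\operatorname{Im}t\le0.
\end{cases} \tag{6.1}
$$
Let $D$ be any closed disc in the half disc $D_+=\{|\zeta-\frac12|<\eta,\ \operatorname{Im}\zeta>0\}$. The second assertion follows from (6.1).

Let $x$ be real with $|x-R/2|\le\eta R$ and $x\notin\delta\mathbb Z$. Consider
$$
\oint\frac{e^{-i\ell t/2}f(t)\,\Psi(t-x)}{(t-x)\sin(Lt/2)}\,dt,\qquad\Psi(y)=e^{-y^2/R}\,\frac{\sin by}{by}.
$$
The contour is a rectangle with horizontal sides $\operatorname{Im}t=\pm\eta R$. Its vertical sides pass through points of $\delta(\mathbb Z+\frac12)$, one on each side of $x$, at distances between $R/10$ and $R/8$ from $x$. Thus $R/4\le\operatorname{Re}t\le3R/4$ in the rectangle.

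On the contour, $|e^{-i\ell t/2}f(t)|\lesssim e^{\ell|\operatorname{Im}t|/2}$ and $|\sin(Lt/2)|\gtrsim e^{L|\operatorname{Im}t|/2}$. The integrand is therefore bounded by
$$
C\exp\big(-\tfrac b2|\operatorname{Im}t|-(\operatorname{Re}t-x)^2/R\big)\lesssim e^{-cR}.
$$
Apply the residue theorem and multiply by $\sin(Lx/2)$. Since $|\sin(Lx/2)|=|\sin(L(x-\delta m)/2)|$, we obtain
$$
|f(x)|\lesssim\sum_{\delta m\le R}\frac{|f(\delta m)|}{1+|x-\delta m|^2}+e^{-cR}.
$$
By the Cauchy–Schwarz inequality, for small enough $c_0$,
$$
\int_{|x-R/2|\le\eta R}|f(x)|^2\,dx\lesssim\varepsilon^2.
$$

The function $G(\zeta)=\sqrt R\,f(R\zeta)$ thus has $L^2$ norm $O(\varepsilon)$ on the diameter $J$ of $D_+$. On the semicircle, (6.1) gives $|G(\zeta)|\lesssim(\operatorname{Im}\zeta)^{-1/2}$, and the logarithm of this bound is integrable.

For $\zeta\in D$, the harmonic measure $\omega_\zeta$ of $D_+$ has uniformly bounded density, and $\omega_\zeta(J)\ge\theta>0$. Subharmonicity of $\log|G|$ and Jensen's inequality on $J$ give
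$$
\log|G(\zeta)|\le\omega_\zeta(J)\log(C\varepsilon)+C.
$$
As $\varepsilon\lesssim1$, the first assertion follows. ∎

**Lemma 6.2.** *Let $\chi\in V_p$ with $\|\chi\|=1$. There are functions $Q_1,\dots,Q_n$, holomorphic for $|\lambda|>1+|\mu|$, such that*
$$
(\chi,e_\lambda)=\sum_{k=1}^ne_\lambda(z_k)Q_k(\lambda),\qquad|Q_k(\lambda)|\lesssim\frac p{|\lambda|}\,e^{Cp^2/|\lambda|}.
$$

*Proof.* On $\Gamma_j$ we have $e_\lambda=e_\lambda(z_j)e^{\omega s_j}$, where $\omega=i\lambda\tau_j-i\mu\bar\tau_j/(4\lambda)$ satisfies $|\omega|\ge|\lambda|/2$. Integration by parts gives
$$
\int_0^{\ell_j}\chi e^{\omega s}ds=\Big[e^{\omega s}\sum_{m=0}^p\frac{(-1)^m\chi^{(m)}(s)}{\omega^{m+1}}\Big]_0^{\ell_j}.
$$
Collect the two contributions at each vertex and apply (4.2). ∎

**Theorem 6.3.** *There are $C_0,C_1>0$ such that*
$$
\sigma(V_p,R)\gtrsim e^{-C_1p^2/R},\qquad p\ge1,\quad R\ge C_0p.
$$

*Proof.* Let $\chi\in V_p$ with $\|\chi\|=1$, put $X=p^2/R$, and let $\varepsilon$ be as in Lemma 6.1. For large $R$, Lemma 6.2 shows that the functions
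$$
G_k(\zeta)=\sqrt R\,\zeta\,Q_k(R\zeta)
$$
are holomorphic in $U=\{|\zeta|>\frac18\}\cup\{\infty\}$ and satisfy $|G_k|\lesssim e^{CX}$ there. It also gives
$$
f_j(t)=Q_j(\bar\tau_j\rho(t))+\sum_{k\ne j}v_{j,t}(z_k)\,Q_k(\bar\tau_j\rho(t)). \tag{6.2}
$$

Take $t=R\zeta$ with $\zeta\in D$. By Lemma 6.1, for some $\theta_1>0$,
$$
|G_j(\bar\tau_j\rho(R\zeta)/R)|\lesssim\varepsilon^\theta+e^{CX-cR}\lesssim e^{CX}\varepsilon^{\theta_1}.
$$
Since $\rho(R\zeta)/R\to\zeta$ uniformly near $D$, Rouché's theorem shows that for large $R$ these arguments of $G_j$ cover a fixed disc in $U$. The two constants theorem in $U$ then gives $\theta_2>0$ with
$$
\sup_{|\zeta|\ge1/2}|G_j(\zeta)|\lesssim e^{CX}\varepsilon^{\theta_2},\qquad j=1,\dots,n.
$$

Return to (6.2) with real $t>R$. The test functions are uniformly bounded, so $|f_j(t)|\lesssim\sqrt R\,t^{-1}e^{CX}\varepsilon^{\theta_2}$. The rows of $A\chi$ omitted from $A_R\chi$ therefore have $\ell^2$ norm $O(e^{CX}\varepsilon^{\theta_2})$. By Theorem 3.4,
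$$
1\lesssim\|A_R\chi\|+e^{CX}\varepsilon^{\theta_2}.
$$
It follows that
$$
\|A_R\chi\|+e^{-c_0R}=\varepsilon\ge c\,e^{-C_1X}.
$$
If $R\ge C_0p$, then $X\le R/C_0^2$ and $R\ge C_0$. For large $C_0$, the term $e^{-c_0R}$ is at most half of the right-hand side. ∎

Together with Lemma 4.1, this proves the main result.

**Corollary 6.4.** *Let $\Omega$ be a convex polygon, let (2.3) hold, and let $R\ge C_0p$. Then (4.1) with $V=V_p$ has a unique solution $\varphi_p$, and*
$$
\|\varphi-\varphi_p\|\lesssim e^{C_1p^2/R}\inf_{\chi\in V_p}\|\varphi-\chi\|.
$$
*In particular:*

1. *If $p^2/R$ stays bounded, the method is quasi-optimal, and $\varphi_p\to\varphi$ for every $g\in H^1(\Gamma)$.*
2. *Let $\varphi$ be analytic on each closed side, so that the infimum is $O(e^{-bp})$ for some $b>0$. With $R=\max(C_0,2C_1/b)\,p$, the method uses $O(p)$ points and has error $O(e^{-bp/2})$.*

For $R\ge C_0p$, with $C_0$ large, the largest singular value of the matrix is bounded above and below by positive constants. Proposition 5.2 and Theorem 6.3 therefore place the condition number between $ce^{cp^2/R}$ and $Ce^{C_1p^2/R}$. It stays bounded exactly when $p^2/R$ does.

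## 7. Perturbation analysis

In computations the data are inexact and the rows are often rescaled. Let $\mathsf W$ be a diagonal matrix with entries in $[1,w]$, and let $\tilde\varphi_p$ minimize $\|\mathsf W(A_R\chi-b_R-e)\|$ over $V_p$.

**Theorem 7.1.** *For $R\ge C_0p$,*
$$
\|\varphi-\tilde\varphi_p\|\lesssim w\,e^{C_1p^2/R}\Big(\inf_{\chi\in V_p}\|\varphi-\chi\|+\|e\|\Big).
$$
*For $p\ge2$, there are perturbations $e\ne0$ that change $\tilde\varphi_p$ by at least $ce^{cp^2/R}\|e\|$, whatever the weights.*

*Proof.* As in Lemma 4.1, for $\chi\in V_p$,
$$
\sigma(V_p,R)\|\tilde\varphi_p-\chi\|\le\|\mathsf W(A_R(\varphi-\chi)+e)\|.
$$
The first claim follows from Theorem 6.3. The perturbation $e=A_R\chi$ changes the solution by $\chi$, so the second follows from Proposition 5.2. ∎

## 8. The square method

From now on $\mu\ge0$, $\delta_j=\pi/\ell_j$, and $\rho$ is the second choice in Section 2. Condition (2.3) holds. With $\xi_{j,m}=m\pi/\ell_j$, set
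$$
y_{j,m}=\operatorname{Im}v_{j,\xi_{j,m}}=\sin(\xi_{j,m}s_j)\exp\Big(-d_j\sqrt{\xi_{j,m}^2+\mu}\Big).
$$
Let $S_N$ consist of the functions that on each $\Gamma_j$ are combinations of $\sin(\xi_{j,m}s_j)$, $m\le N$. We consider the square sine method of [19, 20] in the following form: find $\varphi_N\in S_N$ such that
$$
(\varphi_N,y_{j,m})=(g,\partial_\nu y_{j,m}),\qquad1\le j\le n,\quad1\le m\le N. \tag{8.1}
$$
One may first subtract a known piecewise linear function from $\varphi$ to remove its corner values. This leaves the matrix unchanged, and the error estimate below then applies to the difference.

For $f\in L^2(\Gamma)$ with sine coefficients $f_{j,m}$ on $\Gamma_j$, define
$$
E_jf=\sum_{m\ge1}f_{j,m}y_{j,m},\qquad Ef=\sum_jE_jf|_\Gamma=f+Kf.
$$
The diagonal blocks of $K$ vanish. We call $\Omega$ *admissible* if $E$ is invertible on $L^2(\Gamma)$.

For $\mu=0$, the kernel of $E_j$ is
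$$
\sum_{k\in\mathbb Z}\big(P(s_j-s'-2k\ell_j,d_j)-P(s_j+s'-2k\ell_j,d_j)\big). \tag{8.2}
$$
Thus $E_jf$ is odd about each line $s_j\in\ell_j\mathbb Z$. In the half strip $0<s_j<\ell_j$, $d_j>0$, it is the harmonic extension of $f|_{\Gamma_j}$ with zero lateral values. By the maximum principle, the kernel there is nonnegative and at most the Poisson kernel of the quadrant, which satisfies
$$
P(s-s',d)-P(s+s',d)\lesssim\min\big(s'/d^2,\ ss'/d^3\big). \tag{8.3}
$$
Here $s$ and $s'$ may be measured from either end of the side. Integrating the quadrant kernel gives, for all $s_j$,
$$
|E_jf|\le\frac2\pi\arctan\Big(\frac{\operatorname{dist}(s_j,\ell_j\mathbb Z)}{d_j}\Big)\|f\|_{L^\infty(\Gamma_j)}. \tag{8.4}
$$

For $\mu>0$, one adds to (8.2) the kernel
$$
\frac2{\ell_j}\sum_m\sin(\xi_{j,m}s_j)\sin(\xi_{j,m}s')\Big(e^{-d_j\sqrt{\xi_{j,m}^2+\mu}}-e^{-d_j\xi_{j,m}}\Big). \tag{8.5}
$$
The last factor is at most $\mu/\xi_{j,m}^2$ in modulus. Hence this kernel is continuous and is $O(\mu)$ as $\mu\to0$.

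**Lemma 8.1.** *We have $K=K_0+K_1$, where $\|K_0\|<1$ and $K_1$ is compact, both on $L^2(\Gamma)$ and on $L^\infty(\Gamma)$. The polygon is admissible if and only if $E$ is injective on $L^\infty(\Gamma)$.*

*Proof.* Cut the sides at their midpoints. On a pair of half sides meeting at a vertex, only two terms of (8.2) are singular, and they form the kernel of Lemma 3.1 with $\kappa=1$. Let $K_0$ be the direct sum of these vertex operators. The remaining kernel is continuous on each product of closed half sides, so $K_1$ is compact on both spaces.

Hence $E$ is Fredholm of index zero on both spaces. If it is injective on $L^\infty$, then its range on $L^2$ is closed and contains $L^\infty$, so it is invertible on $L^2$. The converse is immediate. ∎

**Theorem 8.2.**

1. *If $\Omega$ is admissible, then for large $N$ the system (8.1) is uniquely solvable, its condition number is bounded, and $\|\varphi-\varphi_N\|\lesssim\inf_{\chi\in S_N}\|\varphi-\chi\|$.*
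2. *If $\Omega$ is not admissible, the smallest singular value of (8.1) tends to zero. For some $g\in H^1(\Gamma)$, the system has a solution that is independent of $N$ and different from $\varphi$.*
3. *For every $\Omega$ there is $M$, independent of $N$, such that the conclusions of part 1 hold for the least squares problem obtained by adding the test functions $\operatorname{Re}v_{j,\xi_{j,m}}$, $m\le M$.*

*Proof.* The finite dimensional space $\ker E^*$ consists of the functions that annihilate every $y_{j,m}$. By Lemma 3.3, there is $M$ such that no nonzero element of it also annihilates the additional test functions. If $\Omega$ is admissible, take $M=0$. Let $B_N$ be the resulting collocation operator.

Suppose that, along a subsequence, $\chi_N\in S_N$, $\|\chi_N\|=1$ and $\|B_N\chi_N\|\to0$. Every weak limit point annihilates all the test functions, so $\chi_N\rightharpoonup0$. Then
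$$
1-\|K_0\|\le(\chi_N,E\chi_N)+\|K_1\chi_N\|\lesssim\|B_N\chi_N\|+\|K_1\chi_N\|\to0,
$$
which is impossible. Thus $B_N$ is uniformly bounded below on $S_N$ for large $N$. It is uniformly bounded on $L^2(\Gamma)$ by Lemma 3.2, and the proof of Lemma 4.1 gives parts 1 and 3.

For part 2, take $0\ne\psi\in\ker E^*$. Its orthogonal projections onto $S_N$ show that the smallest singular value tends to zero. Choose $\chi\in S_1$ with the same integral as $\psi$. Then $\varphi=\psi-\chi$ has mean zero, so it is the Neumann trace of a solution with $g\in H^1(\Gamma)$. For these data, $\varphi_N=-\chi$ solves (8.1) for every $N$. ∎

Let $\mathcal P_n\subset\mathbb C^n$ be the open set of counterclockwise vertex lists of convex $n$-gons. It is connected. Indeed, the map to the list of side directions is open, has connected image and has convex fibres.

**Theorem 8.3.** *For each $n\ge3$ and $\mu\ge0$, the non-admissible polygons form a closed subset of $\mathcal P_n$ of measure zero. Locally it is the zero set of a nonzero real analytic function.*

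*Proof.* *Step 1: analytic dependence.* Parametrize each side by $(0,1)$, so that $E$ acts on $L^\infty(0,1)^n$. On $\Gamma_i$, $i\ne j$, the pair $(s,d)=(s_j,d_j)/\ell_j$ is affine in the parameter, with coefficients that are real analytic in the vertices. Its second component vanishes only at a common vertex, where the pair equals $(0,0)$ or $(1,0)$ for every polygon.

Hence, in a small complex neighbourhood of a given polygon, $s$ and $d$ each change by at most $d/8$. Since
$$
\pi P(s,d)=\frac d{(d+is)(d-is)},
$$
every Poisson kernel in (8.2) remains holomorphic and bounded by a fixed multiple of its original value. The terms of (8.5) remain $O(m^{-1}de^{-m\pi d/2})=O(m^{-2})$. Thus $E$ is real analytic in operator norm.

By Lemma 8.1 and a finite dimensional Schur complement, the non-admissible polygons are locally the zeros of a real analytic determinant. As $\mathcal P_n$ is connected, it suffices to find one admissible $n$-gon.

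*Step 2: existence for $\mu=0$.* For an equilateral triangle, (8.4) gives $\|K\|\le2/3$ on $L^\infty$. Assume that the theorem holds for $n$. Then there is an admissible $n$-gon $\Omega$ with an angle $\alpha<\pi/2$. Place that vertex at $0$, between sides $\Gamma'$ and $\Gamma''$. Cut it off by a segment $\gamma$ perpendicular to $\Gamma''$ at distance $\varepsilon$ from $0$. We claim that the resulting $(n+1)$-gon is admissible for small $\varepsilon$.

Otherwise there are null vectors $f^\varepsilon$ with $\|f^\varepsilon\|_\infty=1$ along a sequence $\varepsilon\to0$. We may assume that they converge weakly-$*$ to some $f$ on the $n$ old sides. The extensions from these sides converge to $E_jf$ locally uniformly in $\{d_j>0\}$. By (8.4), the extension from $\gamma$ tends to zero locally uniformly in $\overline\Omega\setminus\{0\}$. Therefore $Ef=0$ for the polygon $\Omega$, and $f=0$. Each extension thus tends to zero uniformly in $\overline\Omega$ away from its own limiting side.

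Now use $f^\varepsilon=-Kf^\varepsilon$ and (8.4). Outside a small fixed disc about $0$, at most one adjacent side contributes more than $o(1)$ at each point. There
$$
|f^\varepsilon|\le\max_j|1-2\alpha_j/\pi|+o(1).
$$
Inside the disc only $\Gamma'$, $\Gamma''$ and $\gamma$ contribute. Put $q=2\alpha/\pi$.

- The perpendicular sides $\gamma$ and $\Gamma''$ do not interact, and $\gamma$ meets $\Gamma'$ at the angle $\pi/2+\alpha$. Hence $|f^\varepsilon|\le q+o(1)$ on $\gamma$.
- Seen from the new endpoint of $\Gamma'$, the points of $\Gamma''$ make angles in $[\alpha,\alpha+\pi/2]$ with $\Gamma'$. Hence $|f^\varepsilon|\le\max(q,1-q)+o(1)$ on $\Gamma''$.
- Seen from the new endpoint of $\Gamma''$, the points of $\Gamma'$ make angles in $[\alpha,\pi/2]$ with $\Gamma''$. Using the bound on $\gamma$, we get $|f^\varepsilon|\le q^2+1-q+o(1)$ on $\Gamma'$.

All these constants are less than $1$, contrary to $\|f^\varepsilon\|_\infty=1$.

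*Step 3: existence for $\mu>0$.* The operator for $(r\Omega,\mu)$ equals that for $(\Omega,r^2\mu)$. By (8.5), a sufficiently small copy of a polygon from Step 2 is admissible. ∎

Replacing $S_N$ in (8.1) by $V^0_{N+1}$, which has the same dimension, gives the square polynomial method.

**Proposition 8.4.** *Let $\Omega$ be admissible, and suppose that the square polynomial system is invertible for infinitely many $N$. Then there is a solution whose Neumann trace is analytic on each closed side and vanishes at the vertices, but whose approximations are unbounded in $L^2(\Gamma)$.*

*Proof.* For these $N$, let $\Pi_N$ be the projection onto $V_{N+1}^0$ that preserves the test values. Proposition 5.2, with $R$ a large multiple of $N$, gives $\chi\in V^0_{N+1}$ with $\|\chi\|=1$ and test values of norm $O(e^{-cN})$. By Theorem 8.2, some $f\in S_N$ has the same test values and satisfies $\|f\|\lesssim e^{-cN}$. Thus $\Pi_Nf=\chi$.

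Let $Y$ be the Hilbert space with $\|f\|_Y^2=\sum e^{cm}f_{j,m}^2$. Its elements are analytic on each closed side and vanish at the vertices. We have shown that $\|\Pi_N\|_{Y\to L^2}\gtrsim e^{cN/2}$. The uniform boundedness principle gives $\varphi\in Y$ for which $\Pi_N\varphi$ is unbounded. Subtracting an element of $V_2^0$, which every $\Pi_N$ reproduces, we make the mean of $\varphi$ zero. It is then a Neumann trace. ∎

## 9. A non-admissible pentagon

We show that the exceptional set in Theorem 8.3 can be nonempty. The example is a tall rectangle whose bottom is bent slightly at a point near its middle. A bend of angle $a$ amplifies boundary data by a factor of order $1/a$. The top side returns a weak signal of essentially rank one, and we balance the two effects.

In this section all norms are $L^\infty$ norms, and $\mu=0$ until the last proof. Let $0<\varepsilon<1/4$, $\ell=1+\varepsilon$ and $W=1+\ell$. The vertices are
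$$
z_1=-\ell e^{-ia},\qquad z_2=0,\qquad z_3=1,\qquad z_4=1+iH,
$$
and the point $z_5\in z_1+ie^{-ia}\mathbb R_+$ with $\operatorname{Im}z_5=H$. The angles at $z_1,z_3,z_4$ are right angles. Those at $z_2$ and $z_5$ are $\pi-a$ and $\pi/2+a$. We take
$$
a=\frac\kappa\beta\,e^{-\pi H/\ell-\pi H/W},\qquad\frac15\le\beta\le21, \tag{9.1}
$$
where
$$
\kappa=\frac2W\int_0^W\sin\frac{\pi x}\ell\,\sin\frac{\pi x}W\,dx=-\frac{2\ell^2\sin(\pi W/\ell)}{\pi(W^2-\ell^2)}>0.
$$
The symbol $o(1)$ refers to $H\to\infty$ with $\varepsilon$ fixed, uniformly in $\beta$. Constants are independent of $\varepsilon$, $\beta$ and $H$, once $H$ is large in terms of $\varepsilon$.

Let $K_{ij}$ be the block of $K$ from $\Gamma_j$ to $\Gamma_i$. On the bottom $\Gamma_b=\Gamma_1\cup\Gamma_2$, write $r=|z|$ and define
$$
T=-\begin{pmatrix}0&K_{12}\\K_{21}&0\end{pmatrix},\qquad
\Lambda f=\frac2\ell\int_{\Gamma_1}f\sin\frac{\pi r}\ell\,dr,
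$$
$$
h=\begin{cases}\sin(\pi(\ell-r)/W)&\text{on }\Gamma_1,\\ \sin(\pi(1-r)/W)&\text{on }\Gamma_2.\end{cases}
$$
By (8.4), $\|T\|\le1-2a/\pi$.

**Lemma 9.1.** *For large $H$, the block of $E$ on $\Gamma\setminus\Gamma_b$ is invertible. The Schur complement on $\Gamma_b$ is*
$$
Sf=(I-T+aD)f-a\beta(\Lambda f)h,
$$
*where $D$ is continuous in $\beta$ and $\|D\|\le C\varepsilon+o(1)$.*

*Proof.* By (8.4), the blocks between the perpendicular pairs $(1,5)$, $(2,3)$ and $(3,4)$ vanish, and $\|K_{45}\|+\|K_{54}\|\lesssim a$. On each of the walls $\Gamma_3,\Gamma_5$, let $y$ be the distance from the lower end. Write $[f]=\int y|f|\,dy$ for functions on the walls.

*From the walls to the bottom.* In the coordinates of $\Gamma_3$, the side $\Gamma_1$ has $0\le s\le2a$ and $d\ge1$. The same holds for $\Gamma_2$ in the coordinates of $\Gamma_5$, with $s$ measured from $z_1$. By (8.3) and (8.4),
$$
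\|K_{13}f\|+\|K_{25}f\|\lesssim a\min(\|f\|,[f]). \tag{9.2}
$$

*From the bottom to the walls.* On $\Gamma_3$ we have $|s_1-2\ell|\le2\varepsilon$ and $d_1\ge y\cos a$. On $\Gamma_5$ we have $|s_2+1|\le2\varepsilon$ and $d_2\ge y\cos a$. For $y\le1$, (8.4) bounds $|K_{31}f|$ and $|K_{52}f|$ by $C\varepsilon\|f\|/y$. For $y\ge1$, the sine series bounds them by $C\varepsilon e^{-y}\|f\|$. Therefore
$$
[K_{31}f]+[K_{52}f]\lesssim\varepsilon\|f\|. \tag{9.3}
$$

*Between the walls.* Identify both walls linearly with $(0,H)$. Let $U$ multiply the $m$th sine coefficient by $e^{-m\pi W/H}$. The coordinates of one wall relative to the other are $(y,W)+O(aH)$, and $\ell_5=H+O(aH)$. Termwise comparison gives
$$
K_{35}=U+O(aH^C),\qquad K_{53}=U+O(aH^C).
$$
The operator $U^k$ evaluates the half strip extension at depth $kW$. So (8.3) gives $\|U^kf\|\lesssim k^{-2}[f]$, and the Neumann series yields
$$
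\begin{pmatrix}I&U\\U&I\end{pmatrix}^{-1}=I+Z,\qquad\|Zf\|\lesssim[f]\lesssim H^2\|f\|. \tag{9.4}
$$
Since $a$ is exponentially small in $H$, the block of $E$ on the walls and the top is invertible, with inverse $\big((I+Z)\oplus I\big)+O(aH^C)$.

*Between the bottom and the top.* Put $x=\operatorname{Re}z+\ell$. As $\ell>1$, the first mode of $\Gamma_1$ decays more slowly than every other mode of the bottom. Thus
$$
(K_{41}+K_{42})f=e^{-\pi H/\ell}\big((\Lambda f)\sin(\pi x/\ell)+o(1)\|f\|\big).
$$
Similarly, since $\ell_4=W+O(aH)$, data $\tilde f$ on $\Gamma_4$ with first sine coefficient $\tilde f_{4,1}$ give
$$
E_4\tilde f|_{\Gamma_b}=e^{-\pi H/W}\big(\tilde f_{4,1}\,h+o(1)\|\tilde f\|\big).
$$
By (9.1), the composition of these two maps is $a\beta h\Lambda+o(a)$.

*The Schur complement.* It equals $I-T$ minus three terms. The first is the composition just computed. The second passes through the walls and has norm $O(a\varepsilon)$, by (9.2)–(9.4). The third comes from the error in the inverse and has norm $O\big((a+e^{-\pi H/W})aH^C\big)=o(a)$. Continuity in $\beta$ follows from Step 1 in the proof of Theorem 8.3. ∎

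**Lemma 9.2.** *If $\varepsilon$ is small and $H$ is then large, the operator $B=I-T+aD$ is invertible for all $\beta\in[\frac15,21]$, and $f=aB^{-1}h$ satisfies*
$$
\tfrac1{20}\le\Lambda f\le4.
$$

*Proof.* We may assume that $\|D\|\le1/\pi$. Then $\|B^{-1}\|\le\pi/a$, so $\|f\|\le\pi$ and $\Lambda f\le4$.

Let $J=\{z\in\Gamma_1:r>1\}$ and $T_+=\mathbf 1_{\Gamma_b\setminus J}T$. By odd reflection, the value of $T_+f$ at a point with $r<1$ is obtained as follows. Take the data on the other bottom side as a function of $r$. Extend them harmonically, with zero lateral values, to the half strip over $(0,1)$ or $(0,\ell)$, and evaluate at $re^{ia}$.

Hence $T_+$ is a positive operator. So is $G=(I-T_+)^{-1}$, and $\|G\|\le\pi/(2a)$. From $(I-T_+)f=ah-aDf+\mathbf 1_JTf$ we get
$$
f\ge aGh-\frac{\pi^2}2\|D\|-\pi G\mathbf 1_J. \tag{9.5}
$$

*A lower barrier.* Let $\psi=\sin\pi r$ for $r<1$ on both sides, and $\psi=0$ on $J$. Its extension to the wider half strip dominates its extension to the narrower one. For $r<1$ and small $a$, concavity of the sine gives
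$$
T_+\psi\ge\sin(\pi r\cos a)\,e^{-\pi r\sin a}\ge(1-4a)\psi.
$$
Thus $(I-T_+)\psi\le4a\psi$ on $\Gamma_b$, and $G\psi\ge\psi/(4a)$. Also $h\ge0$, and $h\ge\sin(\pi(1-r)/W)\ge\psi/3$ for $r<1$. Therefore
$$
aGh\ge\psi/12.
$$

*An upper barrier.* The function
$$
\Phi(z)=\log\Big|\frac{z+1+2\varepsilon}{z-1-2\varepsilon}\Big|
$$
is bounded, harmonic and nonnegative in both half strips. It satisfies $\Phi(re^{ia})\le\Phi(r)$, and $\Phi(r)\ge\log(1/\varepsilon)$ for $1<r<\ell$. Regard $\Phi(r)$ as a function on $\Gamma_b$. The maximum principle gives $(I-T_+)\Phi\ge\log(1/\varepsilon)\mathbf 1_J$, and so
$$
G\mathbf 1_J\le\Phi/\log(1/\varepsilon).
$$

The functional $\Lambda$ is positive and $\Lambda\Phi\lesssim1$. Applying it to (9.5), we find
$$
\Lambda f\ge\frac{\Lambda\psi}{12}-C\|D\|-\frac C{\log(1/\varepsilon)}.
$$
Since $\Lambda\psi\to1$ as $\varepsilon\to0$, the right-hand side exceeds $1/20$ for small $\varepsilon$ and large $H$. ∎

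**Theorem 9.3.** *For every $\mu\ge0$ there is a convex pentagon that is not admissible. On it, the method (8.1) is unstable and fails to converge to $\varphi$ for some $g\in H^1(\Gamma)$.*

*Proof.* Let $\mu=0$, and fix $\varepsilon$ and $H$ as in Lemma 9.2. The continuous function $\beta\mapsto\beta\Lambda f$ is less than $1$ at $\beta=1/5$ and greater than $1$ at $\beta=21$. At a point where it equals $1$,
$$
Sf=a(1-\beta\Lambda f)h=0,\qquad f\ne0.
$$
So $E$ has a nonzero kernel.

For a small parameter $\mu'>0$, with $\varepsilon$ and $H$ fixed, (8.5) changes $E$, and hence $D$, by an amount that tends to zero with $\mu'$, uniformly in $\beta$. The proof of Lemma 9.2 uses only the smallness of $\|D\|$. The same argument therefore gives a pentagon that is not admissible for $\mu'$. Scaling it by $\sqrt{\mu'/\mu}$ gives one for any prescribed $\mu>0$. The last assertion is part 2 of Theorem 8.2. ∎
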